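\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{fac}{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Cycle-factors and clique-factors in multipartite graphs\\ without large holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a spanning subgraph of the $n$-blow-up of $C_k$ or $K_k$ in which every bipartite hole has size $o(n)$. We show that the partite minimum degree threshold for a transversal $C_k$-factor is $(\frac{1}{k-1}+o(1))n$. This disproves a conjecture of Han, Hu, Ping, Wang, Wang and Yang, and improves the best previous upper bound $(\frac2k+o(1))n$. For transversal $K_k$-factors, He, Nie and Yang suggested that $(1-\frac2k+o(1))n$ suffices. We show that this fails for every $k\ge4$, but that $(1-\frac{2-\eps}{k})n$ does suffice once $k$ is large in terms of $\eps>0$.
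\end{abstract}

\section{Introduction}
Let $F$ be a graph on $[k]$. An \emph{$(F,n)$-graph} is a graph $G$ with parts $V_1,\dots,V_k$ of size $n$, each of whose edges joins $V_i$ to $V_j$ for some $ij\in E(F)$. Its \emph{partite minimum degree} $\delta^*(G)$ is the minimum of $\delta(G[V_i,V_j])$ over $ij\in E(F)$. A copy of $F$ is \emph{transversal} if each vertex $i$ is mapped into $V_i$. A \emph{transversal $F$-tiling} is a family of disjoint transversal copies, and it is a \emph{transversal $F$-factor} if it covers $V(G)$.

Fischer \cite{F} proposed a multipartite form of the Hajnal--Szemer\'edi theorem \cite{HS}. Keevash and Mycroft \cite{KM} and Lo and Markstr\"om \cite{LM1} proved that $\delta^*(G)\ge(1-\frac1k+o(1))n$ forces a transversal $K_k$-factor. For $C_k$ the corresponding bound is $(\frac12+\frac1{2k}+o(1))n$, by a theorem of Ergemlidze and Molla \cite{EM}.

In the non-partite setting, degree thresholds drop when large sparse sets are forbidden. If the independence number is $o(n)$, then minimum degree $(\frac12+o(1))n$ forces a triangle factor \cite{BMS}, and $(1-\frac2k+o(1))n$ forces a $K_k$-factor for $k\ge4$ \cite{KS}. The extension to $K_\ell$-independence numbers, raised in \cite{NP}, was recently completed by Hou, Wang and Yin \cite{HWY}.

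The partite counterpart of an independent set is a hole. We write $\alpha^*(G)$ for the largest $s$ such that, for some $ij\in E(F)$, there are $s$-sets $X\subseteq V_i$ and $Y\subseteq V_j$ with no edge between them.

\subsection{Transversal cycle-factors}
Han, Hu, Ping, Wang, Wang and Yang \cite{HHPWWY} proved that a $(C_k,n)$-graph with $\alpha^*(G)=o(n)$ and $\delta^*(G)\ge(\frac2k+o(1))n$ has a transversal $C_k$-factor when $4\mid k$. He, Nie and Yang \cite{HNY} extended this to all $k\ge4$. A space barrier shows that degree $(\frac1k-o(1))n$ is necessary, and the authors of \cite{HHPWWY} conjectured a positive answer to the following question (see also \cite{HNY}).

\begin{question}[\cite{HHPWWY}]\label{q1}
Let $k\ge4$. Does every $(C_k,n)$-graph $G$ with $\alpha^*(G)=o(n)$ and $\delta^*(G)\ge(\frac1k+o(1))n$ have a transversal $C_k$-factor?
\end{question}

We determine the threshold for every $k\ge 4$.

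\begin{theorem}\label{thm:cycle}
For every $k\ge4$ and $\mu>0$ there are $\alpha>0$ and $n_0$ such that every $(C_k,n)$-graph $G$ with $n\ge n_0$, $\delta^*(G)\ge(\frac1{k-1}+\mu)n$ and $\alpha^*(G)<\alpha n$ has a transversal $C_k$-factor.
\end{theorem}

The constant $\frac1{k-1}$ is best possible, so the answer to Question~\ref{q1} is negative.

\begin{prop}\label{prop:cycle}
For $k\ge3$, $\alpha,\mu>0$ and large $n$, there is a $(C_k,n)$-graph $G$ with $\delta^*(G)\ge(\frac1{k-1}-\mu)n$ and $\alpha^*(G)<\alpha n$ that has no transversal $C_k$-factor.
\end{prop}

\subsection{Transversal clique-factors}
For triangles the threshold is $\frac n2$ \cite{HNY}. For larger cliques, He, Nie and Yang suggested that the bound of Knierim and Su \cite{KS} should carry over.

\begin{question}[\cite{HNY}]\label{q2}
Let $k\ge4$. Does every $(K_k,n)$-graph $G$ with $\alpha^*(G)=o(n)$ and $\delta^*(G)\ge(1-\frac2k+o(1))n$ have a transversal $K_k$-factor?
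\end{question}

The answer is again negative, for every $k$.

\begin{prop}\label{prop:clique}
For $k\ge4$, $\alpha,\mu>0$ and large $n$, there is a $(K_k,n)$-graph $G$ with $\alpha^*(G)<\alpha n$ and $\delta^*(G)\ge\big(1-\frac2k+\frac{2}{k(k-1)^2}-\mu\big)n$ that has no transversal $K_k$-factor.
\end{prop}

Nevertheless, the constant $2$ is correct in the limit. To our knowledge, the only previous upper bound was $(1-\frac1k+o(1))n$, which holds without any condition on holes.

\begin{theorem}\label{thm:clique}
For every $\eps\in(0,1)$ there is $k_0$ with the following property. For each $k\ge k_0$ there are $\alpha>0$ and $n_0$ such that every $(K_k,n)$-graph $G$ with $n\ge n_0$, $\delta^*(G)\ge(1-\frac{2-\eps}{k})n$ and $\alpha^*(G)<\alpha n$ has a transversal $K_k$-factor.
\end{theorem}

Thus the threshold is $(1-\frac{2-o_k(1)}{k})n$. We do not determine its exact value for any fixed $k\ge4$. It would be interesting to know whether Proposition~\ref{prop:clique} is sharp.

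For a $(K_k,n)$-graph, let $\alpha^*_r(G)$ be the largest $s$ for which some $r$ sets of size $s$, lying in distinct parts, span no $K_r$. It is shown in \cite{HNY} that $\alpha^*_{k-1}(G)=o(n)$ and $\delta^*(G)\ge(\frac12+o(1))n$ force a transversal $K_k$-factor. Sharpness was left open there for $k\ge4$, and our constructions settle this too.

\begin{prop}\label{prop:half}
For $k\ge3$, $\alpha,\mu>0$ and large $n$, there is a $(K_k,n)$-graph $G$ with $\delta^*(G)\ge(\frac12-\mu)n$ and $\alpha^*_{k-1}(G)<\alpha n$ that has no transversal $K_k$-factor.
\end{prop}

\subsection{Proof strategy}
We follow the absorption method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. Our absorbing set is built from reachability \cite{LM2,Han} and Montgomery's template \cite{M}, as in \cite{NP,HHPWWY,HNY}. The main work is to find an almost perfect tiling. By the regularity lemma, it suffices to find a fractional tiling of the reduced graph by tuples of clusters that host copies of $F$. We do this by linear programming duality, which was applied to multipartite tilings by Martin and Skokan \cite{MS}.

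A tuple hosts a cycle as soon as it spans two dense pairs. Two disjoint pairs were used in \cite{HHPWWY}. We also allow the two pairs to meet, and the dual problem then has the exact solution $\frac1{k-1}$.

For cliques we record the densities of the pairs. The ends of an edge have many common neighbours in a third cluster when the two relevant densities sum to more than $1$. This observation goes back to Szemer\'edi \cite{Sz}, and it underlies the double-edges in the reduced multigraphs of Knierim and Su \cite{KS} and of Chen, Han and Yang \cite{CHY}. It shows that a tuple hosts a clique if the missing densities at each cluster sum to less than $2$. One such tuple can be found by the local search of Lov\'asz \cite{L}. The difficulty is to use all clusters equally often. We achieve this approximately with a randomised local search that caps the probability of each cluster, and we remove the error by duality.

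\subsection{Basic notation and organization}
A set is \emph{balanced} if it meets all parts in the same number of vertices, and a \emph{transversal} if this number is $1$. For $F=C_k$, the parts are indexed cyclically. We write $N(v)$ for the neighbourhood of $v$, and $w(S)=\sum_{v\in S}w(v)$ for a function $w$. The notation $a\ll b$ means that $a$ is positive and sufficiently small in terms of $b$.

Section~\ref{sec:con} contains the constructions. Section~\ref{sec:tools} derives both theorems from two lemmas, which are proved in Sections~\ref{sec:almost} and~\ref{sec:abs}.

\section{Proofs of Propositions \ref{prop:cycle}, \ref{prop:clique} and \ref{prop:half}}\label{sec:con}
Each construction adds a sparse graph without holes to a dense graph, and then deletes the dense edges that close short cycles. This device is used for triangles by Han, Morris, Wang and Yang \cite{HMWY}.

\begin{lemma}\label{lem:sparse}
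Let $k\ge r\ge2$ and $\alpha>0$, and let $V_1,\dots,V_k$ be disjoint $n$-sets with $n$ large. There is an $r$-uniform hypergraph $H$ on their union, each edge meeting each part at most once, such that $H$ has maximum degree $O(\log n)$, $H$ has no Berge cycle of length between $2$ and $k$, and any $r$ sets of size at least $\alpha n$ in distinct parts span an edge of $H$.
\end{lemma}
\begin{proof}
Include each possible edge independently with probability $n^{1-r}\log n$. By Chernoff's inequality and a union bound, with high probability all degrees are $O(\log n)$ and every such choice of $r$ sets spans at least $\frac12\alpha^rn\log n$ edges. The expected number of Berge cycles of length at most $k$ is $O(\log^kn)$, so with high probability there are at most $n$. Delete an edge from each.
\end{proof}

Let $\Gamma$ be the $(F,n)$-graph formed by the pairs that lie in an edge of $H$ and join parts adjacent in $F$. The \emph{modification} of an $(F,n)$-graph $G_0$ is the graph $G$ consisting of $\Gamma$ and those edges of $G_0$ whose ends are at distance at least $k$ in $\Gamma$. Then $\delta^*(G)\ge\delta^*(G_0)-o(n)$, and
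\begin{equation}\label{eq:star}
\text{every edge of $G$ whose ends are at distance less than $k$ in $\Gamma$ belongs to $\Gamma$.}
\end{equation}
When $r=2$, the graph $\Gamma$ has girth greater than $k$, and $\alpha^*(G)<\alpha n$.

\begin{proof}[Proof of Proposition \ref{prop:cycle}]
For $i\ne2$ choose $S_i\subseteq V_i$ of size $s=\lceil\frac n{k-1}\rceil-1$, and let $S$ be the union of these sets. Split $V_2$ into sets $X,Y$ of size at least $\lfloor n/2\rfloor$. In $G_0$, join each $S_i$ completely to $V_{i-1}\cup V_{i+1}$, join $X$ completely to $V_1$, and join $Y$ completely to $V_3$. Then $\delta^*(G_0)\ge s$. Let $G$ be the modification with $r=2$.

Suppose that a transversal cycle of $G$ avoids $S$. Its edges in $G_0$ all contain its vertex in $V_2$. That vertex lies in only one of $X$ and $Y$, so there is at most one such edge. Hence at least $k-1$ edges of the cycle lie in $\Gamma$, and by \eqref{eq:star} all $k$ do. This contradicts the girth of $\Gamma$. So every transversal cycle meets $S$, while $|S|=(k-1)s<n$.
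\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:clique}]
Let $b=\lfloor 2n/(k-1)^2\rfloor+1$. Choose $A_i\subseteq V_i$ of size $(k-2)b$ for $i<k$. Let $A_k\subseteq V_k$ be the union of disjoint $b$-sets $B_1,\dots,B_{k-1}$. The set $A=\bigcup_iA_i$ has size $(k-1)^2b>2n$. Obtain $G_0$ from the complete $k$-partite graph by deleting all edges between $A_i$ and $A_j$ for $i<j<k$, and all edges between $A_i$ and $A_k\setminus B_i$ for $i<k$. Then
\[
\delta^*(G_0)\ge n-(k-2)b=\Big(1-\frac2k+\frac2{k(k-1)^2}\Big)n-O(1).
\]
Let $G$ be the modification with $r=2$. Any three vertices of $A$ in distinct parts span at most one edge of $G_0$. If they formed a triangle of $G$, then two of its edges would lie in $\Gamma$, and by \eqref{eq:star} so would the third. This is impossible. Hence each $K_k$ has at most two vertices in $A$, and $n$ copies cannot cover $A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:half}]
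Choose $A\subseteq\bigcup_iV_i$ with $\lfloor n/2\rfloor+1$ vertices in $V_1$ and $\lfloor n/2\rfloor$ in every other part, and let $B$ be its complement. Let $G_0$ be the union of the complete $k$-partite graphs on $A$ and on $B$. Let $G$ be the modification with $r=k-1$, so that $\alpha^*_{k-1}(G)<\alpha n$.

Suppose that a copy of $K_k$ meets both $A$ and $B$. Its edges between $A$ and $B$ lie in $\Gamma$, so by \eqref{eq:star} all its edges do. As $H$ has no Berge cycle of length $2$ or $3$, every clique of $\Gamma$ lies inside one edge of $H$, which has only $k-1$ vertices. So there is no such copy. Since $A$ is not balanced, $G$ has no transversal factor.
\end{proof}

\section{Main tools}\label{sec:tools}
We treat the two theorems together, in the following settings:
\begin{itemize}
\item[(C)] $F=C_k$ with $k\ge4$, and $\delta>\frac1{k-1}$;
\item[(K)] $F=K_k$ and $\delta=1-\frac{2-\eps}k$, where $\eps\in(0,1)$ and $k$ is sufficiently large in terms of $\eps$ alone.
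\end{itemize}

\begin{lemma}\label{lem:almost}
Assume {\rm(C)} or {\rm(K)}, and let $\zeta>0$. There is $\alpha>0$ such that, for large $n$, every $(F,n)$-graph $G$ with $\delta^*(G)\ge\delta n$ and $\alpha^*(G)<\alpha n$ has a transversal $F$-tiling that misses at most $\zeta n$ vertices.
\end{lemma}

A balanced set $A$ is \emph{$\xi$-absorbing} if $G[A\cup U]$ has a transversal $F$-factor for every balanced $U\subseteq V(G)\setminus A$ with $|U|\le\xi n$.

\begin{lemma}\label{lem:absorb}
Assume {\rm(C)} or {\rm(K)}, and let $\theta>0$. There are $\alpha,\xi>0$ such that, for large $n$, every $(F,n)$-graph $G$ with $\delta^*(G)\ge\delta n$ and $\alpha^*(G)<\alpha n$ has a $\xi$-absorbing set of size at most $\theta n$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:cycle} and \ref{thm:clique}]
Take $\theta=\min\{\mu/2,1/2\}$ for cycles and $\theta=\eps/(2k)$ for cliques. Let $A$ be a $\xi$-absorbing set given by Lemma~\ref{lem:absorb}. Then $G-A$ is an $(F,n')$-graph with $n'\ge n/2$. It satisfies the degree condition with $\mu/2$ or $\eps/2$ in place of $\mu$ or $\eps$, and $\alpha^*(G-A)<2\alpha n'$. If $\alpha$ is small enough, Lemma~\ref{lem:almost} tiles all of $G-A$ except for a balanced set $U$ with $|U|\le\xi n$. Add a transversal factor of $G[A\cup U]$.
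\end{proof}

We shall repeatedly use the following fact, a version of which is in \cite{HHPWWY}.

\begin{fac}\label{fac:path}
Suppose that $\alpha^*(G)<\alpha n$ and that $i_1\dots i_s$ is a path in $F$. If $X_j\subseteq V_{i_j}$ and $|X_j|\ge2\alpha n$ for all $j$, then $G$ has a path $x_1\dots x_s$ with $x_j\in X_j$.
\end{fac}
Indeed, by induction on $j$, more than $|X_j|-\alpha n$ vertices of $X_j$ are ends of such a path $x_1\dots x_j$.

\subsection{Regularity}
Write $d(A,B)=e(A,B)/(|A||B|)$. The pair $(A,B)$ is \emph{$\rho$-regular} if $|d(X,Y)-d(A,B)|\le\rho$ for all $X\subseteq A$ and $Y\subseteq B$ with $|X|\ge\rho|A|$ and $|Y|\ge\rho|B|$. In that case, for each such $Y$, all but at most $\rho|A|$ vertices of $A$ have at least $(d(A,B)-\rho)|Y|$ neighbours in $Y$. We call these vertices \emph{typical} for $Y$.

The next lemma is the degree form of the regularity lemma \cite{KoS}, applied to refine the partition $V_1,\dots,V_k$, with a few clusters discarded so that all parts contain equally many.

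\begin{lemma}\label{lem:reg}
Let $1/n\ll1/N_0\ll\rho\ll\beta\ll\delta,1/k$, and let $G$ be an $(F,n)$-graph with $\delta^*(G)\ge\delta n$. There are $N\le N_0$, $m\ge(1-\rho)n/N$, a spanning subgraph $G'$ of $G$, and $N$ disjoint \emph{clusters} of size $m$ in each part, such that for all $ij\in E(F)$ and each cluster $A\subseteq V_i$:
\begin{itemize}
\item[\rm(1)] for each cluster $B\subseteq V_j$, the pair $(A,B)$ is $\rho$-regular in $G'$, with density $0$ or at least $\beta$;
\item[\rm(2)] $\sum_Bd_{G'}(A,B)\ge(\delta-2k\beta)N$, where the sum is over the clusters $B\subseteq V_j$.
\end{itemize}
\end{lemma}

\section{Almost perfect tilings}\label{sec:almost}
\subsection{Technical tools}
Let $U_1,\dots,U_k$ be disjoint $N$-sets. A family $\mathcal T$ of transversals is \emph{fair} if some probability distribution on $\mathcal T$ contains each element with probability $1/N$. For a real function $w$ on $\bigcup_iU_i$, put $\bar w_i=w(U_i)/N$. Separating the constant vector $1/N$ from the convex hull of the indicator vectors gives the following criterion.

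\begin{fac}\label{fac:dual}
If for every $w$ some $T\in\mathcal T$ has $w(T)\ge\sum_i\bar w_i$, then $\mathcal T$ is fair. The same holds with $\le$ in place of $\ge$.
\end{fac}

\begin{lemma}\label{lem:fraccycle}
Let $k\ge4$, and let $R$ be a $(C_k,N)$-graph with $\delta^*(R)\ge N/(k-1)$. The transversals that span at least two edges of $R$ form a fair family.
\end{lemma}

For cliques we work with weights that measure missing density.

\begin{defn}
Let $0<\gamma\le\frac1{10}$ with $1/\gamma\in\mathbb N$, and let $c\le2$. A \emph{$(\gamma,c)$-system} consists of disjoint finite sets $U_1,\dots,U_k$, a probability measure $\nu_i$ on each $U_i$, and a symmetric function $\omega$ on pairs of points of $U=\bigcup_iU_i$. The function $\omega$ takes values in $\{0\}\cup[\gamma,1]$, vanishes inside each part, and satisfies
\[
\sum_{v\in U_j}\omega(u,v)\nu_j(v)\le\frac ck\qquad\text{for all }u\in U,\ j\in[k].
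\]
Points $u,v$ are \emph{neighbours} if $\omega(u,v)>0$. Write $\omega(u,T)=\sum_{v\in T}\omega(u,v)$. A set $T$ is \emph{good} if it meets each part at most once and $\omega(u,T)\le2-2\gamma$ for all $u\in T$.
\end{defn}

With $D=2/\gamma$, every system has the following properties:
\begin{equation}\label{eq:D}
\nu_j(N(u))\le D/k,\qquad\text{and}\qquad|N(u)\cap T|\le D\ \text{ whenever }\omega(u,T)\le2.
\end{equation}

\begin{lemma}\label{lem:fracclique}
Let $1/k\ll\gamma$. In every $(\gamma,2-8\gamma)$-system whose parts have equal size and carry the uniform measures, the good transversals form a fair family.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:almost}]
In case (K), fix $\gamma\le\eps/10$ with $1/\gamma\in\mathbb N$, and assume that $k$ is large enough for Lemma~\ref{lem:fracclique}. Put $\sigma=\min\{\zeta,1\}/(3k)$. Choose
\[
1/n\ll\alpha\ll1/N_0\ll\rho\ll\beta\ll\sigma,1/k,
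\]
where also $\beta\ll\delta-\frac1{k-1}$ in case (C) and $\beta\ll\gamma$ in case (K). Apply Lemma~\ref{lem:reg}. Let $U_i$ be the set of clusters in $V_i$, and write $d=d_{G'}$.

Call a tuple $(A_1,\dots,A_k)\in\prod_iU_i$ \emph{rich} if any sets $X_i\subseteq A_i$ of size at least $\sigma m$ span a transversal copy of $F$ in $G$. It suffices to show that the rich tuples form a fair family. To see this, let $P$ be the corresponding distribution, and remove $\lfloor(1-\sigma)mNP(T)\rfloor$ disjoint copies of $F$ from each rich tuple $T$ in turn. This is possible since every cluster keeps at least $\sigma m$ vertices throughout. At most $k(\rho n+\sigma n+N^k)\le\zeta n$ vertices remain.

\medskip\noindent\emph{Case} (C). Join clusters $A,B$ in $R$ if $d(A,B)>0$. By Lemma~\ref{lem:reg}(2) we have $\delta^*(R)\ge N/(k-1)$. By Lemma~\ref{lem:fraccycle}, it is enough to show that a tuple spanning two edges of $R$ is rich.

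After rotating the indices, these edges are $A_1A_2$ and $A_jA_{j+1}$ with $2\le j\le k-1$. Delete from $X_2$ the vertices that are not typical for $X_1$, and from $X_j$ those that are not typical for $X_{j+1}$. Fact~\ref{fac:path} gives a path $x_2\dots x_j$ through $X_2,\dots,X_j$, which is a single vertex if $j=2$. The sets $N(x_j)\cap X_{j+1}$ and $N(x_2)\cap X_1$ have size at least $\beta\sigma m/2\ge2\alpha n$. Fact~\ref{fac:path} joins them by a path through $X_{j+2},\dots,X_k$, and this closes the cycle.

\medskip\noindent\emph{Case} (K). For clusters in distinct parts, set $\omega(A,B)=1-d(A,B)$ if this number is at least $\gamma$, and $\omega(A,B)=0$ otherwise. By Lemma~\ref{lem:reg}(2), this gives a $(\gamma,2-8\gamma)$-system with uniform measures. By Lemma~\ref{lem:fracclique}, it is enough to show that good tuples are rich.

In a good tuple, the pairs of density $0$ have weight $1$, so they form a matching. If $\{A,B\}$ is a pair of this matching and $C$ lies in another of its pairs, then $\omega(A,C)+\omega(B,C)\le1-2\gamma$. A weight differs from the missing density only when the weight is $0$ and the missing density is below $\gamma$. Hence
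\begin{equation}\label{eq:sum}
d(A,C)+d(B,C)\ge1+\gamma.
\end{equation}

We choose the clique greedily, replacing each $X_i$ by its intersection with the neighbourhoods of the vertices chosen so far. First treat the unmatched clusters one at a time, each time choosing a vertex typical for the current sets of all untreated clusters. Then treat the matched pairs $\{A,B\}$ one at a time. In the current sets of $A$ and $B$, keep only the vertices typical for the current sets of all later clusters. Choose an edge of $G$ between what remains, using $\alpha^*(G)<\alpha n$. By \eqref{eq:sum}, its ends have at least $(\gamma-2\rho)|X|$ common neighbours in each later set $X$. All current sets therefore have size at least $(\beta/2)^k\sigma m>k\rho m+\alpha n$, so every step can be carried out.
\end{proof}

\subsection{Proofs of the fractional tiling lemmas}
\begin{proof}[Proof of Lemma \ref{lem:fraccycle}]
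Let $U_1,\dots,U_k$ be the parts of $R$, and let $w$ be given. We verify the second form of Fact~\ref{fac:dual}. Adding a constant on each part, we may assume that $w\ge0$ and that $w(z_i)=0$ for some $z_i\in U_i$. If a member of the family has weight $0$, we are done. Otherwise, scale $w$ so that the lightest member has weight $1$. We must show that $\sum_i\bar w_i\ge1$.

Let $c_i$ be the least value of $w(u)+w(v)$ over the edges $uv$ between $U_i$ and $U_{i+1}$. Two edges that lie in four distinct parts extend to a transversal by adding vertices $z_h$. Thus
\begin{equation}\label{eq:cc}
c_i+c_j\ge1\qquad\text{whenever }j\notin\{i-1,i,i+1\}.
\end{equation}
Let $P=N(z_{i-1})\cap U_i$ and $Q=N(z_{i+1})\cap U_i$. We have $w\ge c_{i-1}$ on $P$ and $w\ge c_i$ on $Q$. We also have $w\ge1$ on $P\cap Q$, because a vertex of $P\cap Q$ and the vertices $z_h$ with $h\ne i$ span two edges.

Put $s_i=\min\{1,c_{i-1}+c_i\}$, and write $s_i=a+b$ with $0\le a\le c_{i-1}$ and $0\le b\le c_i$. Then $w\ge a\mathbf 1_P+b\mathbf 1_Q$ on $U_i$, and so $\bar w_i\ge s_i/(k-1)$. It remains to prove that $\sum_is_i\ge k-1$.

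If $j\notin\{i-1,i,i+1\}$, then $(c_{i-1}+c_i)+(c_{j-1}+c_j)\ge2$ by \eqref{eq:cc}, so $s_i=1$ or $s_j=1$. As $k\ge4$, at most two of the numbers $s_i$ are less than $1$, and if there are two then they are consecutive. In that case $s_i+s_{i+1}=c_{i-1}+2c_i+c_{i+1}\ge1$ by \eqref{eq:cc}. The bound follows in all cases.
\end{proof}

We first prove an approximate version of Lemma~\ref{lem:fracclique}, for arbitrary measures.

\begin{lemma}\label{lem:approx}
Let $1/k\ll\gamma,\eta$. Every $(\gamma,2-4\gamma)$-system has a random good transversal whose point in $U_i$ has distribution within total variation distance $\eta$ of $\nu_i$, for every $i\in[k]$.
\end{lemma}
\begin{proof}
Put $b=\frac12e^{-4D^3}$, and choose an integer $L$ with $1/k\ll1/L\ll\gamma,\eta,b$. In this proof, $o(1)$ denotes a quantity that tends to $0$ as $k\to\infty$ with $\gamma$ and $L$ fixed, uniformly in everything else. Fix a linear order on $U$, and write $\nu(p)=\nu_i(p)$ for $p\in U_i$.

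\medskip\noindent\emph{The process.} We define random good sets $T_0=\emptyset,T_1,\dots,T_{Lk}$. Once the distribution of $T_t$ is defined, let
\[
R_t=\{p\in U:\PP(p\in T_t)\le\nu(p)\}.
\]
Note that $R_t$ is not random. In step $t$, independently of the past, we choose $i\in[k]$ uniformly and \emph{propose} a point $p\in U_i$ with distribution $\nu_i$. The step is \emph{active} if $T_t\cap U_i=\emptyset$ and $p\in R_t$. It is \emph{successful} if in addition $\omega(p,T_t)\le2-3\gamma$.

An unsuccessful step changes nothing. In a successful step we add $p$. Then, as long as some point $u$ of the current set $T$ has $\omega(u,T)>2-2\gamma$, we delete the first such point. Only neighbours of $p$ can be deleted, so by \eqref{eq:D} a step changes at most $D+1$ points.

The quantity $(2-2\gamma)|T|-\sum_{\{u,v\}\subseteq T}\omega(u,v)$ starts at $0$ and never exceeds $2k$. Each addition raises it by at least $\gamma$, and each deletion also raises it. So there are at most $Dk$ successful steps.

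The probability $\PP(p\in T_t)$ can increase only when $p\in R_t$, and then by at most $\nu(p)/k$. Hence
\begin{equation}\label{eq:cap}
\PP(p\in T_t)\le(1+1/k)\nu(p).
\end{equation}
It follows that $\E\,\omega(p,T_t)\le(k-1)(1+\frac1k)\frac{2-4\gamma}k\le2-4\gamma$. By Markov's inequality,
\begin{equation}\label{eq:markov}
\PP\big(\omega(p,T_t)\le2-3\gamma\big)\ge\gamma/2=1/D\qquad\text{for all }p\text{ and }t.
\end{equation}

\begin{claim}\label{cl:conc}
There is $c'=c'(\gamma,L)>0$ with the following property. If $|f(T)-f(T')|\le\frac Dk|T\triangle T'|$ for all good sets $T,T'$, then $\PP(|f(T_t)-\E f(T_t)|\ge x)\le2e^{-c'x^2k}$ for all $x>0$ and $t\le Lk$. In particular, $\E|f(T_t)-\E f(T_t)|=o(1)$.
\end{claim}

To prove the claim, apply the same step, with the same proposal $p$, to two good sets $T$ and $T'$. Let $\Delta=T\triangle T'$, and let $Z$ consist of $\Delta$ and its neighbours in $T\cap T'$. Then $|Z|\le(D+1)|\Delta|$.

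Suppose that the part containing $p$ misses $\Delta$, and that $p$ has no neighbour in $Z$. Then $p$ has the same neighbours in $T$ and $T'$, and so does each of these neighbours. The step therefore acts identically on both sets and leaves $\Delta$ unchanged. By \eqref{eq:D}, the supposition fails with probability at most $(1+D(D+1))|\Delta|/k$, and then $|\Delta|$ grows by at most $2(D+1)$. So one step multiplies the expected size of $\Delta$ by at most $1+C/k$, where $C=2(D+1)(1+D(D+1))$.

Now expose the proposals one at a time. Two values of a single proposal lead to sets that differ in at most $2(D+1)$ points. Under the same later proposals, these sets differ at time $t$ in at most $2(D+1)e^{CL}$ points in expectation. Thus the Doob martingale of $f(T_t)$ has at most $Lk$ increments, each of size at most $2D(D+1)e^{CL}/k$. Azuma's inequality proves the claim.

\medskip\noindent\emph{Each part is rarely empty.} Let $a_{i,t}=\PP(T_t\cap U_i=\emptyset)$ and $r_{i,t}=\nu_i(R_t\cap U_i)$. We have $r_{i,t}\ge a_{i,t}$, since
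\[
1-a_{i,t}\ge\sum_{p\in U_i\setminus R_t}\PP(p\in T_t)\ge1-r_{i,t}.
\]
Let $f(T)$ be the $\nu_i$-measure of the set of $p\in R_t\cap U_i$ with $\omega(p,T)\le2-3\gamma$. By \eqref{eq:markov}, $\E f(T_t)\ge r_{i,t}/D$. By \eqref{eq:D}, Claim~\ref{cl:conc} applies to $f$. So the probability $s_{i,t}$ that step $t$ is successful and adds a point of $U_i$ satisfies
\begin{equation}\label{eq:succ}
k\,s_{i,t}=\E\big[\mathbf 1_{\{T_t\cap U_i=\emptyset\}}f(T_t)\big]\ge a_{i,t}r_{i,t}/D-o(1).
\end{equation}
Below, sums over $t$ range over $0\le t<Lk$. Since $\sum_{i,t}s_{i,t}\le Dk$, we obtain
\begin{equation}\label{eq:active}
\sum_{i,t}a_{i,t}^2\le\sum_{i,t}a_{i,t}r_{i,t}\le2D^2k^2.
\end{equation}
By the Cauchy--Schwarz inequality, $\sum_{i,t}a_{i,t}\le Dk^2\sqrt{2L}$.

Fix $i$. A point of $U_i$ is deleted in step $t$ only if the proposal is a neighbour of it and lies in a part missed by $T_t$. By \eqref{eq:D}, this has probability at most $Dk^{-2}\sum_ja_{j,t}$. The number of additions to $U_i$ exceeds the number of deletions from it by at most one, so $\sum_ts_{i,t}\le1+D^2\sqrt{2L}$. Using \eqref{eq:succ} again,
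\[
\frac1{Lk}\sum_ta_{i,t}^2\le\frac{D(1+D^2\sqrt{2L})}L+o(1)\le\frac{3D^3}{\sqrt L}.
\]
Let $\widehat T=T_t$ for an independent, uniformly random $t\in\{0,\dots,Lk-1\}$. Then, for every $i$,
\begin{equation}\label{eq:kappa}
\PP(\widehat T\cap U_i=\emptyset)\le\kappa:=\big(3D^3/\sqrt L\big)^{1/2}.
\end{equation}

\medskip\noindent\emph{Many points stay free.} Call $p$ \emph{free} for $T$ if it has no neighbour in $T$. Let $E_t(p)$ be the event that no active step before step $t$ proposes a neighbour of $p$. On this event, $p$ is free for $T_t$. Given the past, step $t$ is active and proposes a neighbour of $p$ with probability
\[
\lambda_t(p)=\frac1k\sum_{j:\,T_t\cap U_j=\emptyset}\nu_j\big(N(p)\cap R_t\cap U_j\big)\le\frac Dk.
\]
Put $\bar\lambda_t(p)=\E\lambda_t(p)$. Claim~\ref{cl:conc} applies to $k\lambda_t(p)$, viewed as a function of $T_t$. Hence
\[
\PP(E_{t+1}(p))=\E\big[\mathbf 1_{E_t(p)}(1-\lambda_t(p))\big]\ge(1-\bar\lambda_t(p))\,\PP(E_t(p))-o(1)/k.
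\]
Writing $\Lambda(p)=\sum_t\bar\lambda_t(p)$, we get $\PP(E_t(p))\ge e^{-2\Lambda(p)}-o(1)$ for all $t\le Lk$. By \eqref{eq:D} and \eqref{eq:active},
\[
\sum_{p\in U_i}\nu_i(p)\Lambda(p)=\frac1k\sum_{j,t}a_{j,t}\sum_{u\in R_t\cap U_j}\nu_j(u)\,\nu_i(N(u))\le\frac D{k^2}\sum_{j,t}a_{j,t}r_{j,t}\le2D^3.
\]
By convexity, the expected measure of the points of $U_i$ that are free for $T_t$ is at least $e^{-4D^3}-o(1)=2b-o(1)$. Apply Claim~\ref{cl:conc} to this measure and take a union bound over $i$. With probability $1-o(1)$, the points free for $\widehat T$ have measure at least $b$ in every part.

\medskip\noindent\emph{Completion.} By \eqref{eq:kappa} and Markov's inequality, with probability at least $1-\kappa D/b-o(1)$ the last conclusion holds and $\widehat T$ misses at most $bk/D$ parts. In that case we fill the missed parts one at a time with free points. This is possible because each added point reduces the measure of the free points in any part by at most $D/k$. The result is a good transversal. In the remaining case we output a fixed good transversal, and we have just shown that one exists.

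By \eqref{eq:cap} and \eqref{eq:kappa}, the distribution of the output in $U_i$ is within total variation distance $1/k+\kappa+\kappa D/b+o(1)\le\eta$ of $\nu_i$.
\end{proof}

The error in Lemma~\ref{lem:approx} matters only when $w$ is concentrated on a small set. We handle that set with Lov\'asz's partition argument \cite{L}.

\begin{proof}[Proof of Lemma \ref{lem:fracclique}]
Put $J=8/\gamma$, $K_0=100/\gamma$ and $K_j=100K_{j-1}/\gamma^3$ for $j\in[J]$. Put $\eta=\gamma/(20K_J)$, and assume that $1/k\ll\gamma,\eta$. Let the parts have size $N$. Given $w$, we find a good transversal of weight at least $\sum_i\bar w_i$. By Fact~\ref{fac:dual}, this suffices.

Adding constants, we may assume that $0$ is a median of $w$ on each part. Let $m_i$ be the average of $|w|$ on $U_i$, and let $W=\sum_im_i$. In each part, put $s(p)=1$ on the $\lfloor N/2\rfloor$ points of largest weight, $s(p)=-1$ on the $\lfloor N/2\rfloor$ points of smallest weight, and $s(p)=0$ on any remaining point. Then $s(p)w(p)=|w(p)|$.

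Replace the uniform measures by the probability measures $\nu_i(p)=(1+\gamma s(p))/N$. This gives a $(\gamma,2-6\gamma)$-system. For $X\subseteq U$, write $I(X)=\sum_i\sum_{p\in X\cap U_i}\nu_i(p)w(p)$. Then
\begin{equation}\label{eq:tilt}
I(U)=\sum_i\bar w_i+\gamma W\qquad\text{and}\qquad\sum_{p\in U_i}\nu_i(p)|w(p)|\le2m_i.
\end{equation}

The $J$ sets $\bigcup_i\{p\in U_i:K_{j-1}m_i<w(p)\le K_jm_i\}$ are disjoint. So for some $j\in[J]$, the value of $I$ on the $j$th set is at most $2W/J=\gamma W/4$. Put $K=K_{j-1}$ and $K'=K_j$, and define
\[
H=\bigcup_i\{p\in U_i:w(p)>K'm_i\},\qquad M_i=\{p\in U_i:|w(p)|\le Km_i\}.
\]
By Markov's inequality, $\nu_i(H\cap U_i)\le2/K'$ and $\nu_i(M_i)\ge1-2/K$. Points with $w(p)<-Km_i$ contribute negatively to $I(U)$, so
\begin{equation}\label{eq:split}
I(H)+\sum_iI(M_i)\ge I(U)-\gamma W/4.
\end{equation}

\medskip\noindent\emph{Choosing points of $H$.} Let $q=N/\gamma$ and $\lambda=\gamma K'/(2k)$. Replace each $p\in H\cap U_i$ by $q\nu_i(p)=1/\gamma+s(p)$ copies. Give a pair of copies \emph{cost} $2$ if they come from the same part, and cost $\omega(u,v)+\lambda$ if they come from points $u,v$ in distinct parts. The total cost of the pairs containing any one copy is at most
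\[
q\Big(2-6\gamma+k\lambda\cdot\frac2{K'}+\frac4{K'}\Big)\le q(2-2\gamma).
\]
Partition the copies into $q$ possibly empty classes so that the total cost inside classes is minimal. No copy gains by changing class, so each copy has cost at most $2-2\gamma$ to its own class. Hence every class corresponds to a good set of size at most $1+2/\lambda\le5k/(\gamma K')$.

The average $w$-weight of a class is $I(H)$. Let $S$ be a class with $w(S)\ge I(H)$, and let $P$ be the set of indices of the parts that it meets. We have $K'\sum_{i\in P}m_i\le w(S)$ and $I(H)\le2W$. Therefore
\begin{equation}\label{eq:S}
w(S)-\sum_{i\in P}I(M_i)\ge(1-2/K')w(S)\ge I(H)-4W/K'.
\end{equation}

\medskip\noindent\emph{Extending $S$.} For $i\notin P$, let $M_i'$ be the set of points of $M_i$ with no neighbour in $S$. By \eqref{eq:D},
\[
\nu_i(M_i\setminus M'_i)\le\frac{|S|D}k\le\frac{10}{\gamma^2K'}=\frac\gamma{10K}.
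\]
Hence $\nu_i(M_i')\ge1-3/K$ and $|I(M_i)-I(M_i')|\le\gamma m_i/10$. Let $\nu_i'$ be $\nu_i$ conditioned on $M_i'$. By \eqref{eq:tilt}, the $\nu_i'$-mean of $w$ differs from $I(M_i')$ by at most $12m_i/K$.

The parts $(M_i',\nu_i')$ for $i\notin P$, together with $|P|$ dummy parts that each consist of one point without neighbours, form a $(\gamma,2-4\gamma)$-system. Apply Lemma~\ref{lem:approx}, discard the dummy points, and take expectations. As $|w|\le Km_i$ on $M_i'$, we obtain a good set $T'$, with one point in each $M_i'$, such that
\[
w(T')\ge\sum_{i\notin P}I(M_i)-\Big(\frac{12}K+\frac\gamma{10}+2\eta K\Big)W.
\]
No point of $T'$ has a neighbour in $S$, so $S\cup T'$ is a good transversal. Our constants satisfy $4/K'+12/K+\gamma/10+2\eta K\le\gamma/2$. Combining the last display with \eqref{eq:S}, \eqref{eq:split} and \eqref{eq:tilt} gives
\[
w(S\cup T')\ge I(U)-\tfrac34\gamma W\ge\sum_i\bar w_i.\qedhere
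\]
\end{proof}

\section{Absorbing}\label{sec:abs}
A \emph{connector} for distinct vertices $u,v$ in the same part is a set $S\subseteq V(G)\setminus\{u,v\}$ such that both $G[S\cup\{u\}]$ and $G[S\cup\{v\}]$ have transversal $F$-factors. Connectors can be concatenated. If $S$ connects $u,x$, and $S'$ connects $x,v$, and the sets $S$, $S'$, $\{u,x,v\}$ are disjoint, then $S\cup S'\cup\{x\}$ connects $u,v$.

We call $G$ \emph{$(\tau,t)$-closed} if, for all such $u,v$ and every set $W$ of at most $\tau n$ vertices, some connector for $u,v$ has size at most $t$ and avoids $W$.

\begin{lemma}\label{lem:closed}
Assume {\rm(C)} or {\rm(K)}. There are $\tau,\alpha>0$ and $t\in\mathbb N$ such that, for large $n$, every $(F,n)$-graph $G$ with $\delta^*(G)\ge\delta n$ and $\alpha^*(G)<\alpha n$ is $(\tau,t)$-closed.
\end{lemma}

We also need the following template.

\begin{lemma}[Montgomery \cite{M}]\label{lem:template}
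For large $m$ there is a bipartite graph of maximum degree at most $100$, with classes $X\cup Y$ and $Z$, where $|X|=|Y|=2m$ and $|Z|=3m$, such that for every $m$-set $X'\subseteq X$ there is a perfect matching between $X'\cup Y$ and $Z$.
\end{lemma}

By deleting vertices, we may give $X$ any size between $m$ and $2m$.

\begin{proof}[Proof of Lemma \ref{lem:absorb}]
By Lemma~\ref{lem:closed}, we may assume that $G$ is $(\tau,t)$-closed. Choose
\[
1/n\ll\xi\ll b\ll q\ll\tau,\theta,1/t,1/k,
\]
and put $m=\lfloor qn\rfloor$ and $s=\lfloor bn\rfloor$.

Closedness has two consequences. First, every vertex $v$ has a \emph{fan} of at least $\tau n/k$ disjoint $(k-1)$-sets, each forming a transversal copy of $F$ with $v$. These are found greedily inside connectors.

Second, for every transversal $Q$ and every set $W$ with $|W|\le\tau n/2$, there is an \emph{absorber} for $Q$ avoiding $W$. By this we mean a set $B$ of at most $k(t+1)$ vertices, disjoint from $Q$, such that $G[B]$ and $G[B\cup Q]$ have transversal factors. To build $B$, take a transversal copy $Q'$ of $F$ outside $Q\cup W$. Add $k$ disjoint connectors outside $Q\cup Q'\cup W$, one for the pair of vertices of $Q\cup Q'$ in each part.

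Select each vertex independently with probability $q/2$. By Chernoff's inequality, there is an outcome in which at most $m$ vertices are selected in each part, and the fan of every vertex has more than $ks$ fully selected members. Enlarge the selection to sets $X_i\subseteq V_i$ of size $m+s$, and choose $Y_i\subseteq V_i\setminus X_i$ of size $2m$.

Let $Z$ be an auxiliary set of size $3m$. For each $i$, place a template from Lemma~\ref{lem:template} between $X_i\cup Y_i$ and $Z$. For each $z\in Z$ and each transversal consisting of template neighbours of $z$, reserve an absorber. At most $3m\cdot100^k$ absorbers are needed, so we can choose them disjoint from each other and from all $X_i\cup Y_i$. Let $A$ be the union of the absorbers and the sets $X_i\cup Y_i$. Then $A$ is balanced and $|A|\le\theta n$.

Let $U$ be a balanced set outside $A$ with $u\le\xi n$ vertices in each part. Using the fans, cover $U$ by $ku$ disjoint copies of $F$ whose other vertices lie in $\bigcup_iX_i$. This uses $(k-1)u\le s$ vertices of each $X_i$. Using the fans again, take $s-(k-1)u$ further disjoint copies inside $\bigcup_iX_i$. Both steps are possible because at most $ks$ vertices of $\bigcup_iX_i$ are ever used.

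Exactly $m$ vertices of each $X_i$ now remain. The $k$ template matchings split the remaining vertices of $\bigcup_i(X_i\cup Y_i)$ into $3m$ transversals, one for each $z\in Z$. Tile each of these together with its absorber, and tile every other absorber on its own. This shows that $A$ is $\xi$-absorbing.
\end{proof}

\subsection{Proof of Lemma \ref{lem:closed}}
By symmetry, we may assume that $u,v\in V_1$.

\medskip\noindent\emph{Case} (K). Take $\tau=1/k$ and $t=k-1$. For each $j\ne1$, choose $n'=\lceil(1-5/k)n\rceil$ common neighbours of $u$ and $v$ in $V_j\setminus W$. These sets span a $(K_{k-1},n')$-graph. In it, each vertex has at most
\[
\frac{2-\eps}k\,n\le\frac{2-\eps/2}{k-1}\,n'
\]
non-neighbours in each other part, as $k$ is large. Lemma~\ref{lem:almost}, applied with $k-1$ and $\eps/2$, gives a transversal $K_{k-1}$ in this graph. Its vertex set is a connector for $u,v$.

\medskip\noindent\emph{Case} (C). Take $\tau=\delta/2$ and $t=2k^2$. Put $\kappa=\tau^3/4$, and let $\alpha\ll\kappa,1/k$. Delete $W\setminus\{u,v\}$ from $G$. Every vertex still has at least $\tau n$ neighbours in each adjacent part.

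Call distinct $x,y\in V_i$ \emph{linked} if they have at least $\kappa n$ common neighbours in $V_{i-1}$ and at least $t$ in $V_{i+1}$. Let $L(x)$ be the set of vertices linked to $x$.

A linked pair has a connector of size $k-1$ that avoids any given set of fewer than $t$ vertices. Indeed, choose a common neighbour $a\in V_{i+1}$, and use Fact~\ref{fac:path} to join $N(a)\cap V_{i+2}$ to the common neighbourhood in $V_{i-1}$. Here $V_{i+2}\ne V_{i-1}$ because $k\ge4$.

\begin{claim}\label{cl:link}
Every vertex $x$ has $|L(x)|\ge\kappa n$. Moreover, for every $X\subseteq V_i$ with $|X|\ge\tau n$ there is $x\in V_i$ with $|L(x)\cap X|\ge\kappa n$.
\end{claim}
\begin{proof}
For $x,y\in V_i$, let $g(x,y)$ be the number of their common neighbours in $V_{i-1}$. Split $N(x)\cap V_{i+1}$ into $t$ sets of size at least $\alpha n$. The hole condition then shows that all but at most $t\alpha n$ vertices $y$ have $t$ common neighbours with $x$ in $V_{i+1}$. So in both statements it suffices to find $2\kappa n$ vertices $y$ with $g(x,y)\ge\kappa n$.

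Let $P=N(x)\cap V_{i-1}$. Since $\sum_yg(x,y)\ge\tau n|P|$ and $g(x,y)\le|P|$, at least $\tau n/2$ vertices $y$ have $g(x,y)\ge\tau|P|/2\ge\tau^2n/2$. This proves the first statement.

For the second, the Cauchy--Schwarz inequality gives $\sum_{x,y\in X}g(x,y)\ge\tau^2n|X|^2$. Hence, for some $x\in X$, at least $\tau^2|X|/2\ge2\kappa n$ vertices $y\in X$ have $g(x,y)\ge\tau^2n/2$.
\end{proof}

Fix $c\in V_3$. By Claim~\ref{cl:link}, for each $j\notin\{1,3\}$ we can choose $z_j\in V_j$ and a set $X_j\subseteq L(z_j)$ of size at least $\kappa n$, with $X_2\cup X_4\subseteq N(c)$. By Fact~\ref{fac:path}, there are two disjoint paths
\[
y_4\dots y_ky_1y_2\qquad\text{and}\qquad y_4'\dots y_k'y_1'y_2'
\]
that avoid $u$ and $v$, with $y_1\in L(u)$, $y_1'\in L(v)$, and $y_j,y_j'\in X_j$ for $j\notin\{1,3\}$. Each path forms a transversal cycle with $c$.

For $j\notin\{1,3\}$, both $y_j$ and $y_j'$ are linked to $z_j$, so they have a connector $S_j$ of size $2k-1$ containing $z_j$. We choose these connectors disjoint from each other and from all other vertices named so far. The set
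\[
S=\{c\}\cup\bigcup_{j\notin\{1,3\}}\big(S_j\cup\{y_j,y_j'\}\big)
\]
is a connector for $y_1,y_1'$. To tile $S\cup\{y_1\}$, use the first cycle and factors of the sets $S_j\cup\{y_j'\}$. The set $S\cup\{y_1'\}$ is tiled symmetrically.

Finally, concatenate $S$ with disjoint connectors for the linked pairs $u,y_1$ and $y_1',v$. The result is a connector for $u,v$ of size $2k^2-k-1$. Together with $u$ and $v$ it has fewer than $t$ vertices, so all the disjoint choices above were possible. \qed

\end{document}
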